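\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,xcolor,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\states}{\mathfrak{S}}
\newcommand{\ostates}{\overline{\mathfrak{S}}}
\newcommand{\model}{\mathcal{M}}
\newcommand{\oL}{\overline{L}}
\newcommand{\opi}{\overline{\varpi}}

\newcommand{\vtx}[4]{\begin{tikzpicture}[scale=0.35,baseline=-0.5ex]
\draw (-1,0) node[left]{$#1$} -- (1,0) node[right]{$#4$};
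\draw (0,-1) node[below]{$#2$} -- (0,1) node[above]{$#3$};
\end{tikzpicture}}

\begin{document}

\title[Five-vertex models and Lascoux atoms by moving a zero]{Colored five-vertex models and Lascoux atoms by moving a zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no $R$-matrix and no computer calculation, of the theorem of Buciumas, Scrimshaw, and Weber that a Lascoux atom is the partition function of a colored five-vertex model.
We adjoin a variable, set it to zero, and move it past the other variables.
Each move is a vertex, whose Boltzmann weights are read off from the divided difference recursion.
We then deduce their two models for Lascoux polynomials and recover the Yang--Baxter equation as a consequence.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many polynomials defined by divided differences are also partition functions of lattice models.
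The usual way to prove such a formula is to find an $R$-matrix, verify the Yang--Baxter equation, and pull the $R$-matrix through two rows of the lattice.
This train argument shows that the partition function obeys the defining recursion.
Building on the colored models of Borodin and Wheeler~\cite{BW18}, Brubaker, Buciumas, Bump, and Gustafsson~\cite{BBBG21} treated Demazure atoms in this way.

Lascoux polynomials~\cite{Las01} and Lascoux atoms~\cite{Mon16} are the K-theoretic versions of Demazure characters and atoms.
Buciumas, Scrimshaw, and Weber colored the five-vertex model of Motegi and Sakai~\cite{MS13}, and their main theorem~\cite[Thm.~3.4]{BSW20} says that the resulting partition function is a Lascoux atom.
From it they derived the tableau formulas conjectured in~\cite{Mon16,PS19}.
Their proof is a train argument.
It rests on an identity of $64 \times 64$ matrices, for which the $R$-matrix is found and checked by computer.
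Other rules for Lascoux polynomials have since been proved by Yu~\cite{Yu23}, using a crystal on set-valued tableaux, and by Presnova and Smirnov~\cite{PS24}, using subdivisions of Gelfand--Tsetlin polytopes.
At $\beta = 0$, Yang~\cite{Yang25} related the states of such models to Demazure crystals by recoloring paths.

Our aim is to prove the main theorem of~\cite{BSW20} by a simpler argument that runs in the opposite direction.
We never apply a divided difference to a partition function.
Instead we expand the atom itself, and the lattice appears.
We extend the atoms to polynomials $F_v$ indexed by words that may contain blanks, adjoin one variable, and set it to zero.
Moving the zero past $z_i$ produces one vertex in row $i$, moving it from the last place to the first produces a column, and a zero in the first place can be deleted.
Repeating this produces the whole model.
The only calculation involving three labels is the braid relation~\eqref{eq:braid}, which takes a few lines.
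It replaces the Yang--Baxter equation, and we show afterwards that it implies that equation.

Moving a zero through the variables is the device by which Nadeau, Spink, and Tewari~\cite{NST24} obtain the pipe dream formula for Schubert polynomials, and Lemma~\ref{lemma:vertex} is a colored K-theoretic form of their basic identity.
Rewriting a divided difference recursion as an exchange relation is standard in the study of the quantum Knizhnik--Zamolodchikov equation; see~\cite{ZJ09}.
Braid relations for divided differences with polynomial coefficients are studied systematically by Zemel~\cite{Zem24}.
The models, and the theorems about them, are those of~\cite{BSW20}; what we contribute is the proof.

The sections are arranged as follows.
Section~\ref{sec:background} recalls the polynomials and the model.
Section~\ref{sec:atoms} contains the complete proof of the main theorem.
In Section~\ref{sec:consequences}, we deduce the two models for Lascoux polynomials and the Yang--Baxter equation.

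\section{Background}
\label{sec:background}

Let $\zz = (z_1, \dotsc, z_n)$, and let $\lambda = (\lambda_1 \geq \cdots \geq \lambda_n \geq 0)$ be a partition.
The simple transposition $s_i$ acts on polynomials by exchanging $z_i$ and $z_{i+1}$, and on words by exchanging the letters in places $i$ and $i+1$.
Thus a permutation $w$ moves the letter in place $j$ to place $w(j)$.
We write $\ell(w)$ for the length, $w_0$ for the longest element of $S_n$, and $\leq$ for the Bruhat order.
Any two reduced words for $w$ are related by commutations and braid moves~\cite[Thm.~3.3.1]{BB05}.

For a weakly decreasing word $\mu$, call $w$ \defn{minimal} if $w(j) < w(j+1)$ whenever $\mu_j = \mu_{j+1}$, that is, if $w$ keeps equal letters in order.
Every rearrangement of $\mu$ is $w\mu$ for exactly one minimal $w$.

\subsection{Lascoux polynomials and atoms}

The \defn{divided differences} $\partial_i f = (f - s_i f)/(z_i - z_{i+1})$ satisfy $\partial_i^2 = 0$ and the braid relations, and $\partial_i$ commutes with multiplication by any polynomial symmetric in $z_i, z_{i+1}$.
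For $g(z) = g_0 + g_1 z$, the Leibniz rule gives the operator identities
\begin{equation}
\label{eq:leibniz}
\partial_i \, g(z_i) = g(z_{i+1}) \, \partial_i + g_1,
\qquad\qquad
\partial_i \, g(z_{i+1}) = g(z_i) \, \partial_i - g_1.
\end{equation}
The operators
\[
\opi_i = z_{i+1} (1 + \beta z_i) \partial_i,
\qquad\qquad
\varpi_i = 1 + \opi_i
\]
also satisfy the braid relations, so products along reduced words define $\opi_w$ and $\varpi_w$.
The \defn{Lascoux atom} and the \defn{Lascoux polynomial} are
\[
\oL_{w\lambda} = \opi_w \zz^{\lambda},
\qquad\qquad
L_{w\lambda} = \varpi_w \zz^{\lambda}.
\]
As in~\cite{BSW20}, we allow every $w \in S_n$; the atom is $0$ when $w$ is not minimal for $\lambda$.

\subsection{The colored model}

A \defn{label} is either a nonnegative integer, called a \defn{color}, or the \defn{blank} $\circ$.
Labels are ordered by $\circ < 0 < 1 < 2 < \cdots$.
Take a grid with $n$ rows, numbered from the top, and $m$ columns, numbered from the left, and fix labels on its boundary edges.
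A \defn{state} is a labeling of the other edges such that every vertex appears in Figure~\ref{fig:weights}.
Its weight is the product of the weights of its vertices, taken with $z = z_i$ in row $i$.
The \defn{partition function} $Z$ is the sum of the weights of all states.
We write $W(p,q;t,r;z)$ for the weight of the vertex with left label $p$, bottom label $q$, top label $t$, and right label $r$; it is $0$ for a vertex not in the figure.

\begin{figure}
\[
\begin{array}{c@{\;\;}c@{\;\;}c@{\;\;}c@{\;\;}c@{\;\;}c@{\;\;}c}
\toprule
\mathtt{a}_1 & \mathtt{a}_2 & \mathtt{b}_1 & \mathtt{b}_1^{\dagger} & \mathtt{b}_1^{\circ} & \mathtt{b}_2 & \mathtt{c}_1 \\
\midrule
\vtx{\circ}{\circ}{\circ}{\circ} &
\vtx{\circ}{a}{\circ}{a} &
\vtx{a}{b}{a}{b} &
\vtx{a}{b}{b}{a} &
\vtx{a}{a}{a}{a} &
\vtx{a}{\circ}{\circ}{a} &
\vtx{a}{\circ}{a}{\circ} \\
\midrule
1 & 1 + \beta z & 1 & 1 & 1 & z & 1 \\
\bottomrule
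\end{array}
\]
\caption{The Boltzmann weights. Here $a$ and $b$ are colors, with $a > b$ where both occur.}
\label{fig:weights}
\end{figure}

The colored edges form paths that run down and to the left.
Where two paths meet, \emph{the larger color leaves to the left and the smaller one leaves downward}.
Forgetting the colors gives an \defn{uncolored state}, which determines the weight.
Conversely, when the right boundary is blank, an uncolored state and a coloring of its occupied top edges determine exactly one state, by following the paths with this rule.

Let $m \geq \lambda_1 + n$.
The model $\ostates_{\lambda,w}$ has color $i$ at the top of column $\lambda_{n+1-i} + i$ for $1 \leq i \leq n$, the word $w(n, \dotsc, 2, 1)$ down its left boundary, and blanks on all other boundary edges.

\begin{remark}
This is the model of~\cite[Sec.~3]{BSW20}, where our color $i$ is written $c_i$ (with $c_1 > \cdots > c_n$) and our blank is written $0$.
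For instance, $w = s_1 s_2$ gives the left boundary $(1,3,2)$, which is $(c_1, c_3, c_2)$ there.
\end{remark}

\section{From Lascoux atoms to the colored model}
\label{sec:atoms}

We begin by allowing blanks in the index of an atom.
Put $e_b(z) = z$ if $b$ is a color and $e_{\circ}(z) = 1$, and define
\[
T_i^b = e_b(z_{i+1}) (1 + \beta z_i) \partial_i.
\]
Thus $T_i^b = \opi_i$ for every color $b$.
For a word $v = v_1 \cdots v_N$ of labels, let $\zz^v = \prod_i z_i^{v_i}$, where $z_i^{\circ} = 1$.

\begin{lemma}
\label{lemma:family}
There are unique polynomials $F_v \in \ZZ[\beta][z_1, \dotsc, z_N]$, indexed by the words $v$ of length $N$, such that $F_v = \zz^v$ when $v$ is weakly decreasing and
\begin{equation}
\label{eq:recursion}
T_i^{v_{i+1}} F_v =
\begin{cases}
F_{s_i v} & \text{if } v_i > v_{i+1}, \\
0 & \text{if } v_i = v_{i+1}.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
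Uniqueness is clear.
For existence, we first check that for all labels $b, c$,
\begin{equation}
\label{eq:braid}
T_i^c \, T_{i+1}^c \, T_i^b = T_{i+1}^b \, T_i^c \, T_{i+1}^c.
\end{equation}
Take $i = 1$, and put $X_j = 1 + \beta z_j$ and $E = e_c(z_2) e_c(z_3) X_1 X_2$.
Pulling symmetric factors to the left, the two sides become
\[
E X_1 \, \partial_1 \partial_2 \, e_b(z_2) \, \partial_1
\qquad \text{and} \qquad
E \, e_b(z_3) \, \partial_2 \partial_1 X_2 \, \partial_2.
\]
By~\eqref{eq:leibniz} and $\partial_j^2 = 0$, both equal $E X_1 e_b(z_3) \, \partial_1 \partial_2 \partial_1$.

Now fix a weakly decreasing word $\mu$.
Apply a reduced word for $w$ to $\mu$ one transposition at a time, and record $T_i^b$ whenever $s_i$ moves a letter $b$ to the left.
The two ways of turning three adjacent letters $abc$ into $cba$ record the two sides of~\eqref{eq:braid}, and operators with distant indices commute.
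So the composite $T_w$ of the recorded operators depends only on $w$ and $\mu$.
If $w$ is not minimal, then it has a reduced word ending in some $s_j$ with $\mu_j = \mu_{j+1}$, and so $T_w \zz^{\mu} = 0$.

For $v = w\mu$ with $w$ minimal, set $F_v = T_w \zz^{\mu}$.
If $v_i \geq v_{i+1}$, then these two letters are still in their original order.
Hence $\ell(s_i w) = \ell(w) + 1$ and $T_i^{v_{i+1}} F_v = T_{s_i w} \zz^{\mu}$.
Since $s_i w$ is minimal exactly when $v_i > v_{i+1}$, this gives~\eqref{eq:recursion}.
\end{proof}

By construction, $F_{v\circ} = F_v$, and $F_{w\lambda} = \oL_{w\lambda}$ for minimal $w$.
Next we bring in the zero.
For a word $v$ of length $n+1$, let
\[
F_v^{[i]} = F_v(z_1, \dotsc, z_{i-1}, 0, z_i, \dotsc, z_n)
\qquad (1 \leq i \leq n+1).
\]
Moving the zero by one place produces a vertex.

\begin{lemma}
\label{lemma:vertex}
With the displayed letters in places $i$ and $i+1$, we have
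\[
F^{[i+1]}_{\cdots p q \cdots} = \sum_{t, r} W(p,q;t,r;z_i) \, F^{[i]}_{\cdots t r \cdots}.
\]
\end{lemma}

\begin{proof}
We show only the letters and variables in these two places.
For labels $a > b$, Equation~\eqref{eq:recursion} says that $F_{ba}(x,y) / \bigl( e_b(y)(1 + \beta x) \bigr)$ is the divided difference of $F_{ab}$, which is symmetric.
It also says that $F_{dd}$ is symmetric for every label $d$.
In other words,
\begin{equation}
\label{eq:exchange}
\begin{aligned}
F_{dd}(y,x) & = F_{dd}(x,y), \\
F_{ab}(y,x) & = F_{ab}(x,y) + \frac{y - x}{e_b(y)(1 + \beta x)} \, F_{ba}(x,y), \\
F_{ba}(y,x) & = \frac{e_b(x)(1 + \beta y)}{e_b(y)(1 + \beta x)} \, F_{ba}(x,y).
\end{aligned}
\end{equation}
Set $x = 0$ and $y = z_i$.
The two fractions become $1$ and $0$ if $b$ is a color, and $z_i$ and $1 + \beta z_i$ if $b = \circ$.
The coefficients are then exactly the weights in Figure~\ref{fig:weights}.
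\end{proof}

A zero in the first place can be deleted.
If the color $0$ does not occur in $v$, let $v^-$ be the word obtained by lowering every color by $1$.

\begin{lemma}
\label{lemma:top}
For a label $t$ and a word $v$ of length $n$, we have
\[
F^{[1]}_{tv} =
\begin{cases}
F_v & \text{if } t = 0, \\
F_{v^-} & \text{if $t = \circ$ and $0$ does not occur in $v$}, \\
0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Setting the first variable to zero and renumbering the others turns $T_{i+1}^b$ into $T_i^b$.
So both sides satisfy the first case of~\eqref{eq:recursion} as functions of $v$, and we may assume that $v$ is weakly decreasing.
Let $j$ be the number of letters of $v$ larger than $t$, and let $u(i)$ be $v$ with $t$ inserted after its first $i$ letters.
Then $u(0) = tv$, the word $u(j)$ is weakly decreasing, and
\[
F_{u(i)} = T_{i+1}^t \cdots T_j^t \, \zz^{u(j)} \qquad (0 \leq i \leq j).
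\]
If $t = \circ$ and $0$ occurs in $v$, then $v_j = 0$, so $T_j^t \zz^{u(j)} = 0$ and $F_{tv} = 0$.
Otherwise $v_1, \dotsc, v_j$ are positive.
For $1 \leq i \leq j$, the polynomial $F_{u(i)}$ is then divisible by $z_i$, so $F_{u(i)}^{[i]} = 0$.
Only one term survives in Lemma~\ref{lemma:vertex}, namely $F_{u(i)}^{[i+1]} = \frac{z_i}{e_t(z_i)} F_{u(i-1)}^{[i]}$.
Therefore
\[
F_{tv}^{[1]} = F_{u(j)}^{[j+1]} \prod_{i=1}^j \frac{e_t(z_i)}{z_i}.
\]
The first factor is $0$ if $t > 0$ and is $\zz^v$ if $t \in \{\circ, 0\}$, which gives the claim.
\end{proof}

Let $v$ be a word of length $n$ whose colors, with multiplicity, are $k_1 \leq \cdots \leq k_h$.
Let $\model_v$ be the model with $v$ down the left boundary, color $k_i$ at the top of column $k_i + i$, and blanks on all other boundary edges.
The number $m$ of columns may be any number for which these columns exist.

\begin{proposition}
\label{prop:columns}
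For every word $v$ of length $n$, we have $F_v = Z(\model_v)$.
\end{proposition}

\begin{proof}
We induct on $m$.
If $m = 0$, then $v$ consists of blanks and both sides are $1$.
For $m > 0$, start from $F_v = F_{v\circ}^{[n+1]}$ and apply Lemma~\ref{lemma:vertex} for $i = n, \dotsc, 1$.
This gives
\[
F_v = \sum_{t, u} C(v;t,u) \, F_{tu}^{[1]},
\]
where $C(v;t,u)$ is the partition function of a single column with left boundary $v$, bottom label $\circ$, top label $t$, and right boundary $u$.
Only rearrangements $tu$ of $v\circ$ contribute, so Lemma~\ref{lemma:top} yields
\begin{equation}
\label{eq:column}
F_v =
\begin{cases}
\sum_u C(v;0,u) \, F_u & \text{if $0$ occurs in $v$,} \\
\sum_u C(v;\circ,u) \, F_{u^-} & \text{otherwise.}
\end{cases}
\end{equation}
The first column of $\model_v$ has top label $0$ in the first case and $\circ$ in the second.
If its right boundary is $u$, then the remaining columns form $\model_u$ in the first case.
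In the second case they form $\model_{u^-}$ with every color raised by $1$, which changes no weight.
So $Z(\model_v)$ also satisfies~\eqref{eq:column}.
\end{proof}

It remains to pass from colors that are the parts of $\lambda$ to the distinct colors $1, \dotsc, n$.

\begin{theorem}
\label{thm:atoms}
For every partition $\lambda$ and every $w \in S_n$, we have
\[
\oL_{w\lambda} = Z(\ostates_{\lambda,w}).
\]
\end{theorem}

\begin{proof}
The recoloring $i \mapsto \lambda_{n+1-i}$ is weakly increasing, so it respects the rule that the larger color leaves to the left.
It sends the top boundary of $\ostates_{\lambda,u}$ to that of $\model_{w\lambda}$, and the left boundary to $u\lambda$.
A state is determined by its uncolored state and its top boundary, so Proposition~\ref{prop:columns} gives
\[
F_{w\lambda} = Z(\model_{w\lambda}) = \sum_{u \,:\, u\lambda = w\lambda} Z(\ostates_{\lambda,u}).
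\]
Since $\oL_{w\lambda}$ is $F_{w\lambda}$ for minimal $w$ and $0$ for all other $w$, it suffices to show that $u$ is minimal whenever $\ostates_{\lambda,u}$ has a state.

Suppose $\lambda_j = \lambda_{j+1}$.
The colors $a = n+1-j$ and $a-1$ enter in adjacent columns and exit in rows $u(j)$ and $u(j+1)$.
Each color is smaller than all colors entering to its right.
So its path first runs straight down as long as it meets other paths, and then turns left.
If $a$ turns in row $r$, then the horizontal edges between the two columns are colored in rows $1, \dotsc, r$.
Hence $a-1$ runs down to row $r$ and meets $a$ there.
At the last vertex the two paths share, $a$ leaves to the left and $a-1$ leaves downward, so $a$ exits in the higher row.
Thus $u(j) < u(j+1)$.
\end{proof}

\begin{example}
Let $\lambda = (1,0)$ and $w = s_1$.
The three columns of the model are the three steps
\[
F_{01} = z_2 F_{\circ 1},
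\qquad
F_{\circ 1} = (1 + \beta z_1) F_{0\circ} + z_2 F_{\circ 0},
\qquad
F_{0\circ} = 1, \quad F_{\circ 0} = 0
\]
of~\eqref{eq:column}.
They give $F_{01} = (1 + \beta z_1) z_2$, which is indeed $\opi_1 z_1$.
\end{example}

\begin{remark}
The formulas for atoms in terms of set-valued tableaux and set-valued skyline tableaux are obtained in~\cite[Sec.~4]{BSW20} from Theorem~\ref{thm:atoms} by bijections on marked states.
Those bijections apply unchanged, and we do not repeat them.
\end{remark}

\section{Lascoux polynomials and the Yang--Baxter equation}
\label{sec:consequences}

Nothing in this section is needed for Theorem~\ref{thm:atoms}.
We use that theorem and its proof to recover the two modified models of~\cite{BSW20} and the integrability of $\ostates_{\lambda,w}$.

For colors $a > b$, let $\mathtt{b}_1'$ be the vertex of weight $1$ with $b$ on its left and top edges and $a$ on its right and bottom edges.
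The model $\states_{\lambda,w}$ is obtained from $\ostates_{\lambda,w}$ by also allowing $\mathtt{b}_1'$ whenever $b$ lies above $a$ on the left boundary.
The model $\states'_{\lambda,w}$ is obtained by replacing $\mathtt{b}_1$ with $\mathtt{b}_1'$ for all colors.
The next result is~\cite[Thms.~3.6 and~3.9]{BSW20}.
Our argument is a version of the combinatorial proof given there (see also~\cite{Yang25}), phrased with subwords.

We use two standard facts.
The first is $L_{w\lambda} = \sum_{u \leq w} \oL_{u\lambda}$~\cite[Thm.~5.1]{Mon16}.
For the second, recall that the \defn{Demazure product} of a word in the $s_i$ is found by multiplying its letters in turn and skipping each one that would lower the length.
A word contains a reduced word for $\sigma$ as a subword if and only if its Demazure product is at least $\sigma$ in Bruhat order~\cite[Lemma~3.4]{KM04}.

\begin{theorem}
\label{thm:polynomials}
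For every partition $\lambda$ and every $w \in S_n$, we have
\[
L_{w\lambda} = Z(\states_{\lambda,w}) = Z(\states'_{\lambda,w}).
\]
\end{theorem}

\begin{proof}
Fix an uncolored state $S$, and let $u$ be the permutation for which $S$ underlies a state of $\ostates_{\lambda,u}$.
By Theorem~\ref{thm:atoms} and the first fact, it suffices to show that $S$ underlies exactly one state of each modified model if $u \leq w$, and none otherwise.

Draw $S$ as $n$ noncrossing paths, numbered from the northwest.
At each vertex with four occupied edges, two paths $p$ and $p+1$ touch.
Visit these vertices row by row from the top, going leftward in each row, and write the letters $s_p$ from right to left to form a word $Q$.
A choice of the vertices at which the paths cross instead of touching is a subword of $Q$.
Call the choice \defn{reduced} if the left boundary becomes $w(n, \dotsc, 1)$ and no two paths cross twice; equivalently, the subword is a reduced word for $w w_0$.
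The rule of Figure~\ref{fig:weights} makes a crossing exactly when this raises the length, so the Demazure product of $Q$ is $u w_0$.
Hence a reduced choice exists if and only if $w w_0 \leq u w_0$, that is, $u \leq w$.

In both modified models the only crossing is $\mathtt{b}_1^{\dagger}$, which takes the larger color to the northwest of the smaller, so no two paths cross twice.
In a reduced choice, two paths touch in a vertex $\mathtt{b}_1$ if they have already crossed and in a vertex $\mathtt{b}_1'$ if they have not.
So the states of $\states_{\lambda,w}$ (respectively, $\states'_{\lambda,w}$) over $S$ are the reduced choices in which every crossing is the first (respectively, last) meeting of its two paths.
There is at most one of each kind, since every vertex is forced when we follow the paths forward from the top (respectively, backward from the left).
Finally, if two paths in a reduced choice cross at one vertex and touch at another, then exchanging the roles of these vertices preserves the boundary and the number of crossings, so the new choice is reduced.
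Moving crossings earlier (respectively, later) for as long as possible gives a choice of the required kind.
\end{proof}

We turn to integrability.
Let $R(x,y)$ be the matrix of coefficients in~\eqref{eq:exchange}, so that $F(y,x) = R(x,y) F(x,y)$.
Then $R(0,z)$ is the $L$-matrix of Figure~\ref{fig:weights}, and $y(1 + \beta x) R(x,y)$ is the colored $R$-matrix of~\cite{BSW20} with $(z_i, z_j) = (x,y)$.
Write $R_i$ for $R$ acting in places $i$ and $i+1$ of a word of length $3$.

\begin{proposition}
\label{prop:YBE}
The matrix $R$ satisfies
\[
R_1(z_2,z_3) R_2(z_1,z_3) R_1(z_1,z_2) = R_2(z_1,z_2) R_1(z_1,z_3) R_2(z_2,z_3).
\]
At $z_1 = 0$, this is the $RLL$-relation of~\cite[Prop.~3.2]{BSW20}.
\end{proposition}

\begin{proof}
Fix a weakly decreasing word $\mu$ of length $3$, and restrict to its rearrangements.
Both sides send the vector $F(z_1,z_2,z_3)$ to $F(z_3,z_2,z_1)$.
The derivation of~\eqref{eq:exchange} used only that $\zz^{\mu}$ is fixed by the stabilizer of $\mu$.
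So we may replace $\zz^{\mu}$ by $g^k$ for any $k \geq 0$, where $g$ is a monomial with the same stabilizer as $\mu$, and the two sides agree on each vector $(T_w g^k)_w$, indexed by the minimal $w$.
The operator $T_w$ is a combination, with rational coefficients, of $w$ and shorter permutations, and the coefficient of $w$ is nonzero.
Hence $(T_w g^k)_w$ is the image of $\bigl( (wg)^k \bigr)_w$ under an invertible triangular matrix independent of $k$.
The monomials $wg$ are distinct, so by Vandermonde's determinant these vectors span the whole space over $\mathbb{Q}(\beta, z_1, z_2, z_3)$.
\end{proof}

\end{document}
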